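# Exact Crossover of Small Level Spacings and Failure of One-Parameter Scaling in a Two-Dimensional Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how the spacing statistics of the Anderson insulator on an $L\times L$ torus passes from Poisson behavior to level repulsion. The usual crossover variable $\gamma$, equal to 0 for the Poisson law and 1 for the Wigner surmise, is evaluated with the spacing cutoff $e^{-uL}$. We prove that it converges to the area of $\{p\in[-\frac12,\frac12]^2:\alpha(p)\le u\}$, where the norm $\alpha$ is the direction-dependent inverse localization length. This curve determines $\alpha$ completely. At strong disorder $W$, the ratio $\alpha(1,1)/\alpha(1,0)$ lies below 2 by an amount of order $1/\ln W$. Consequently no scaling length $\xi(W)$ collapses the spacing distributions of all disorders. The proofs use the standard fractional-moment localization bound, which holds for $W\ge54$.

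---

According to the scaling theory of localization [1], a two-dimensional (2D) disordered sample is characterized by one number, the ratio of its size $L$ to the localization length $\xi$. Zharekeshev, Batsch and Kramer [2] tested this idea on the distribution $P(s)$ of level spacings, measured in units of the mean spacing $\Delta$. They located $P(s)$ between the Poisson law and the Wigner surmise by a variable $\gamma$, and found numerically that their data for $4\le W\le12$ fall on one curve $\gamma(L/\xi)$. Later simulations of other spectral indicators support this picture [3]. For wave functions and Lyapunov exponents, numerical studies have argued both for [4] and against [5] one-parameter scaling.

In the localized regime, convergence to the Poisson law at fixed $s$ is a theorem [6,7]. Repulsion nevertheless survives at very small $s$, as seen numerically in Ref. [8]. The accepted explanation is Mott's: two localized states repel if their tunneling amplitude exceeds their energy difference [9]. This heuristic predicts a deficit of close levels proportional to the volume within the hybridization distance [10,11]. Field-theoretic results are available for quasi-one-dimensional wires [11]. For the 2D lattice model we know of no derivation of a limiting crossover function, and of no proof or disproof of one-parameter scaling of $P(s)$.

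In this paper we obtain such a function. At fixed disorder the entire passage from $\gamma=0$ to $\gamma=1$ takes place at spacings $s=e^{-uL}$, and its limit is an explicit area (Theorem 1). Mott's picture thus becomes exact, including the effects of the lattice and of the boundary conditions. We then show that the shape of the limit curve changes with $W$, so that one-parameter scaling of the full distribution is false (Theorem 2). The localization length, which in Ref. [2] is fixed only up to a fitted factor, is read off from the curve in every direction.

We study the Hamiltonian $H=\varepsilon+A$ on the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^2$. Here $A$ is the nearest-neighbor adjacency matrix. The site energies $\varepsilon_x$ are independent, with uniform density $\rho$ on $[-W/2,W/2]$. We fix a real energy $E$ and write $|x|$ for the lattice ($\ell^1$) distance. For a subset $\Lambda$ of $\mathbb T_L$, or a finite subset of $\mathbb Z^2$, the Green function $G_\Lambda=(H_\Lambda-E)^{-1}$ exists almost surely. It obeys the standard bound [12]

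$$\mathbb P(|G_\Lambda(x,y)|>T)\le C_0/(WT)\tag{1}$$

with an absolute constant $C_0$. Other positive constants $C,c$ may depend on $W$ and $E$ unless stated otherwise. "Tight" means bounded in probability.

Our localization hypothesis is that, for some $0<\theta<1$ and $\mu>0$ and all such $\Lambda$,

$$\mathbb E|G_\Lambda(x,y)|^\theta\le Ce^{-\mu|x-y|}.\tag{2}$$

At strong disorder this follows from the expansion in self-avoiding walks $\pi$ from $x$ to $y$ [13],

$$G_\Lambda(x,y)=\sum_\pi(-1)^{|\pi|}\prod_{j=0}^{|\pi|}G_{\Lambda\setminus\{\pi_0,\dots,\pi_{j-1}\}}(\pi_j,\pi_j).\tag{3}$$

Averaging over $\varepsilon_{\pi_0},\varepsilon_{\pi_1},\dots$ in this order bounds the $\theta$-moment of each term by $\zeta^{|\pi|+1}$, where $\zeta=(2/W)^\theta/(1-\theta)$. Hence (2) holds at every $E$ if $3\zeta<1$. With $\theta=0.7$ this covers all $W\ge54$.

Let $B\subset\Lambda$ be a box of half-side $r$, and let $x,y$ lie in the concentric box of half-side $r/2$. The resolvent identity, the Cauchy–Schwarz inequality and (2) give

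$$\mathbb E|G_\Lambda(x,y)-G_B(x,y)|^{\theta/2}\le Ce^{-cr}.\tag{4}$$

The Green functions of growing boxes therefore converge in probability to a stationary Green function $G$ on $\mathbb Z^2$, which also satisfies (1) and (2).

Our method is an exact decimation. Eliminating all sites outside a set $S$ gives

$$(G_\Lambda)_{SS}=(\varepsilon_S-\Sigma_S)^{-1},\qquad \Sigma_S(E)=E-A_{SS}+A_{SS^c}\,G_{\Lambda\setminus S}\,A_{S^cS}.\tag{5}$$

The matrix $\Sigma_S$ does not depend on $\varepsilon_S$, and its entries are tight by (1). We first use (5) to show that interference rarely makes a Green function small.

**Lemma 1.** *The following bounds hold on large tori and on $\mathbb Z^2$. For distinct $x,y,z$,*

$$\mathbb P\big(|G(x,y)|<\delta\,|G(x,z)G(z,y)|\big)\le 8\delta/W.\tag{6}$$

*For neighbors $x,y$, with constants uniform in $W\ge1$,*

$$\mathbb P\big(W^2|G(x,y)|<\delta\big)\le C\delta^{c}.\tag{7}$$

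*Proof.* Both events are open, so it suffices to work in finite volume. Put $v=1/G(z,z)=\varepsilon_z-\Sigma_{\{z\}}$. The rank-one formula gives

$$G(x,y)=a+b/v,\qquad G(x,z)G(z,y)=b/v^2,$$

with $a,b$ independent of $\varepsilon_z$. If $b=0$, the event in (6) is empty. Otherwise it reads $|v(1+kv)|<\delta$, with $k=a/b$. Suppose this holds and $|v|\ge2\delta$. Then $|kv|>1/2$, and hence $|v+1/k|<2\delta$. So $v$ lies in a set of length at most $8\delta$, which proves (6).

For (7), let $S$ consist of $x,y$ and the set $\mathcal N$ of their six other neighbors, and put $M=\varepsilon_S-\Sigma_S$. By Cramer's rule, $G(x,y)$ is a cofactor of $M$ divided by $\det M$. Since $M_{xy}=1$, eliminating this entry turns the cofactor into $\pm\det(\varepsilon_{\mathcal N}-M')$, with $M'$ independent of $\varepsilon_{\mathcal N}$. This determinant is a product of six pivots, each equal to some $\varepsilon_w$ minus a quantity independent of $\varepsilon_w$. Its modulus is therefore below $\delta^{1/2}W^6$ with probability at most $12\delta^{1/12}$. By (1), $|\det M|>\delta^{-1/2}W^8$ with probability at most $C\delta^{1/16}$. ∎

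Set $X(x,y)=-\ln|G(x,y)|$ for $x\ne y$ and $X(x,x)=0$. Write $X_L$ for the same quantity on $\mathbb T_L$. Inequality (6) is a triangle inequality with a random error: for distinct points,

$$X(x,y)= X(x,z)+X(z,y)+Y,\qquad \mathbb P(Y>\tau)\le (8/W)e^{-\tau}.\tag{8}$$

In particular $\mathbb EY\le\ln(8e/W)$. This allows us to apply the subadditive method [14] inside the spectrum. Below the spectrum, where $G$ is a sum of terms of one sign, that method is known to give directional decay rates [15].

**Lemma 2.** *Assume (2). There is a norm $\alpha$ on $\mathbb R^2$, invariant under the symmetries of the square, such that for $x\in\mathbb Z^2\setminus\{0\}$*

$$\alpha(x)=\lim_{m\to\infty}\frac{\mathbb EX(0,mx)}{m}\le \mathbb EX(0,x)+\ln\frac{8e}W.\tag{9}$$

*Let $d(x,y)=\min_{k\in\mathbb Z^2}\alpha(x-y+Lk)$. For any sequence of pairs $x,y\in\mathbb T_L$,*

$$[X_L(x,y)-d(x,y)]/L\to0\quad\text{in probability.}\tag{10}$$

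*Proof.* By (1) the negative part of $X$ has an exponential tail. Chaining (7) and (8) along a shortest path gives $\|X(x,y)\|_q\le C_q|x-y|$ for every $1\le q<\infty$. Using (8) in both directions, we obtain

$$\|X(x,y)-X(x',y')\|_q\le C_q\,(|x-x'|+|y-y'|).\tag{11}$$

By (8), $f(x)=\mathbb EX(0,x)+\ln(8e/W)$ satisfies $f(x+y)\le f(x)+f(y)$ whenever $x$, $y$ and $x+y$ are nonzero. Fekete's lemma gives (9). The limit is homogeneous, subadditive and symmetric. By (2) and Jensen's inequality it is at least $\mu|x|/\theta$, so it extends to a norm.

Now split the segment from $0$ to $mx$ into steps $kx$ and a bounded remainder. By (8) and the ergodic theorem,

$$\limsup_{m\to\infty}\mathbb E\Big(\frac{X(0,mx)}m-\alpha(x)\Big)_+\le\frac{\mathbb EX(0,kx)+C}{k}-\alpha(x).$$

The right side tends to zero as $k\to\infty$. Since the means converge as well, $X(0,mx)/m\to\alpha(x)$ in $L^1$.

By (11) with $q>4$ and Kolmogorov's criterion, the interpolated fields $(p,p')\mapsto X(Lp,Lp')/L$ are tight among continuous functions on compact sets. Their limit at rational points has just been identified. Hence

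$$\max_{|x|,|y|\le L}|X(x,y)-\alpha(x-y)|/L\to0\quad\text{in probability.}\tag{12}$$

We turn to the torus. Since $\alpha$ is monotone in the modulus of each coordinate, the minimum defining $d$ is attained by the representative in $[-L/2,L/2]^2$. Fix a small $\delta>0$, and call a pair *short* if $d(x,y)\le2\delta L$. Choose a bounded number of boxes of half-side $\lfloor L/4\rfloor$ so that every short pair lies in the inner half of one of them. Regard each box also as part of a sample on $\mathbb Z^2$.

By (4) and a union bound, with probability tending to one the two Green functions differ by at most $e^{-cL}$ on all these inner halves. The constant $c$ does not depend on $\delta$, so we may take $2\delta<c$. Then (12) shows that, for each $\eta>0$, with probability tending to one

$$|X_L(x,y)-d(x,y)|\le\eta L\quad\text{for all short pairs.}\tag{13}$$

For a general pair, cut the shortest straight segment into at most $C/\delta$ short pieces. Then (8) and (13) give $X_L\le d+o(L)$ in probability.

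For the reverse bound let $D=\{w:d(x,w)\le\delta L\}$, suppose $y\notin D$, and put $g=G_{\mathbb T_L}(\cdot,y)$. From $(H-E)\mathbf 1_Dg=[H,\mathbf 1_D]g$ we get

$$g(x)=\sum_{w\in D,\ w'\notin D,\ |w-w'|=1}\big[G_{\mathbb T_L}(x,w')\,g(w)-G_{\mathbb T_L}(x,w)\,g(w')\big].$$

On the event (13) this implies

$$|g(x)|\le CL^2e^{-(\delta-\eta)L}|g(x_1)|$$

for some $x_1$ with $d(x,x_1)\le\delta L+C$. Iterate this $\lfloor d(x,y)/(\delta L+C)\rfloor-1$ times, or not at all if that number is negative. Finish with $\max|G_{\mathbb T_L}|\le L^5$, which by (1) holds with probability tending to one. The result is

$$X_L(x,y)\ge d(x,y)-3\delta L-C\eta L/\delta-o(L).$$

Letting $\eta\to0$ and then $\delta\to0$ proves (10). ∎

Thus $1/\alpha(e)$ is the typical localization length in the direction of the unit vector $e$. We next decimate the torus down to two distant sites $S=\{x,y\}$. We write

$$\Sigma=\Sigma_S(E),\qquad t=\Sigma_{12},\qquad Q=\partial_E\Sigma\ge 1.$$

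The entry $t$ is the tunneling amplitude between the two sites.

**Lemma 3.** *Assume (2), and let $|x-y|\to\infty$. Then:*

*(a) $\ln|t|+X_L(x,y)$ is tight;*

*(b) $Q$ is tight, and $Q_{12}\to0$ in probability;*

*(c) $(\Sigma_{11},\Sigma_{22})$ converges in law to two independent copies of $\sigma=\varepsilon_0-1/G(0,0)$, and $\sigma$ has no atoms.*

*Proof.* In this proof $G_L=G_{\mathbb T_L}$. Both $M=\varepsilon_S-\Sigma$ and $M^{-1}=(G_L)_{SS}$ are tight by (1). Since $G_L(x,y)=t/\det M$, we obtain (a). By (2), $t\to0$ in probability.

Differentiating (5) gives $Q=M(G_L^2)_{SS}M$. By (2) and the Cauchy–Schwarz inequality,

$$\mathbb E|G_L^2(x,y)|^{\theta/2}\le C\sum_we^{-\mu(|x-w|+|w-y|)/2}.$$

This sum is bounded for $x=y$ and tends to zero as $|x-y|\to\infty$. Together with $t\to0$, this proves (b).

Apply (4) to disjoint boxes around $x$ and $y$. It shows that $(\varepsilon_x,G_L(x,x))$ and $(\varepsilon_y,G_L(y,y))$ converge to independent copies of $(\varepsilon_0,G(0,0))$. As $M$ is tight, the diagonal limit of $(G_L)_{SS}$ is almost surely invertible. This gives the convergence in (c).

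Finally, let $\mathcal N$ be the four neighbors of the origin. In a finite box,

$$\Sigma_{\{0\}}=E+\mathbf 1^{\mathsf T}(\varepsilon_{\mathcal N}-\Sigma')^{-1}\mathbf 1,$$

where $\Sigma'$ is tight and independent of $\varepsilon_{\mathcal N}$. Passing to a subsequence shows that $\sigma$ has the law of an expression of the same form. For each fixed $\Sigma'$, this is a nonconstant rational function of $\varepsilon_{\mathcal N}$. Its level sets have measure zero. ∎

Averaging over $\varepsilon_x$ shows that the mean density of states of the torus is $\mathbb E\rho(\Sigma_{\{x\}})$. Its limit is

$$n=n(E)=\mathbb E\rho(\sigma).$$

When $n>0$ we set $\Delta=1/(nL^2)$. By (1), $n>0$ at any fixed $E$ once $W$ is large.

We can now define the crossover variable. Let $I(s)=\int_0^sP(s')\,ds'$, and let $N$ be the number of levels in the interval of length $\omega=s\Delta$ centered at $E$. Then $(N-1)_+$ counts the spacings contained in this interval. For a stationary sequence of levels its mean is exactly $\int_0^sI(s')\,ds'$. We therefore take $K_L=\mathbb E(N-1)_+$ as the value of that integral at energy $E$, and put

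$$\gamma(L,W,s)=\frac{K_{\rm P}(s)-K_L}{K_{\rm P}(s)-K_{\rm W}(s)}.\tag{14}$$

Here $K_{\rm P}$ and $K_{\rm W}$ are the integrals over $[0,s]$ of $1-e^{-s'}$ and $1-e^{-\pi s'^2/4}$. This is the fixed-energy form of the variable of Ref. [2], where the cutoff was $s=1.25$.

**Theorem 1.** *Assume (2) and $n>0$. Let $L\to\infty$ and $s\to0$, with $L^{-1}\ln(1/s)\to u\in[0,\infty]$. Then*

$$\gamma(L,W,s)\ \longrightarrow\ F(u)=\operatorname{area}\big\{p\in[-\tfrac12,\tfrac12]^2:\ \alpha(p)\le u\big\}.\tag{15}$$

*Proof.* We show that, whenever $L^2\omega\to0$ and $L^{-1}\ln(1/\omega)\to u$,

$$\frac{K_L}{L^4\omega^2}\to\frac{n^2}{2}\,[1-F(u)].\tag{16}$$

This does not require $n>0$. It implies (15), because $K_{\rm P}\sim s^2/2$ and $K_{\rm W}=O(s^3)$.

We use the Wegner and Minami estimates and their extension to three levels [6,16]. On any finite graph with at most $L^2$ sites they state that

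$$\mathbb E[N(N-1)\cdots(N-k+1)]\le C(L^2\omega/W)^k,\qquad k=1,2,3.\tag{17}$$

The case $k=3$ allows us to replace $K_L$ by $\frac12\mathbb E[N(N-1)]$, with error $O(L^6\omega^3)$.

Let $\Pi$ be the spectral projection on the interval. Since $\operatorname{tr}\Pi=\operatorname{tr}\Pi^2=N$,

$$\mathbb E[N(N-1)]=\sum_{x\ne y}\mathbb E\,w_{xy},\qquad w_{xy}=\mathbb E_{\varepsilon_x,\varepsilon_y}\det\Pi_{SS},\quad S=\{x,y\}.\tag{18}$$

Minami's lemma [6] states that, for any values of the other site energies, the average over $\varepsilon_x,\varepsilon_y$ of $\det\operatorname{Im}[(H-E-i\eta)^{-1}]_{SS}$ is at most $\pi^2/W^2$ for all $\eta>0$. Since $\Pi\le\omega\operatorname{Im}(H-E-i\omega/2)^{-1}$, it gives

$$0\le w_{xy}\le\pi^2\omega^2/W^2.\tag{19}$$

By translation invariance and bounded convergence, (16) now reduces to the following claim. If $(y-x)/L\to p\in[-\frac12,\frac12]^2$, with $p\ne0$ and $\alpha(p)\ne u$, then

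$$\mathbb E\,w_{xy}/\omega^2\to n^2\,\mathbf 1\{\alpha(p)>u\}.\tag{20}$$

Fix $0<\kappa<1/10$. Let $\mathcal G$ be the event that the following four conditions hold:

1. The spectrum of $H_{\mathbb T_L\setminus S}$ is at distance at least $\omega/\kappa$ from $E$.
2. $\|Q\|\le L$ and $|Q_{12}|\le\kappa$.
3. Both $\Sigma_{11}$ and $\Sigma_{22}$ are farther than $\omega L$ from $\pm W/2$.
4. $|t|\le\kappa\omega$ in the case $\alpha(p)>u$, and $|t|>\omega L$ in the case $\alpha(p)<u$.

This event does not depend on $\varepsilon_x,\varepsilon_y$. Its probability tends to one by (17) and Lemmas 2 and 3. By (19) its complement is negligible in (20), so we work on $\mathcal G$.

For $E',E''$ in the interval, the divided difference of $\Sigma_S$ is

$$Q(E',E'')=1+\sum_k\frac{b_kb_k^{\mathsf T}}{(\lambda_k-E')(\lambda_k-E'')}.$$

Here $\lambda_k$ are the eigenvalues of $H_{\mathbb T_L\setminus S}$, and $b_k\in\mathbb R^2$ are the couplings of their eigenvectors to $S$. Condition 1 gives

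$$(1-2\kappa)Q\le Q(E',E'')\le(1+2\kappa)Q.\tag{21}$$

The levels of $H$ in the interval are the zeros of the two eigenvalues of the strictly decreasing matrix $\varepsilon_S-\Sigma_S(E')$. Hence $N\le2$. With $M=\varepsilon_S-\Sigma$, we have $N=2$ exactly when

$$-\tfrac\omega2\,Q(E-\tfrac\omega2,E)\le M\le\tfrac\omega2\,Q(E,E+\tfrac\omega2).\tag{22}$$

If (22) fails, then $\det\Pi_{SS}=0$.

Suppose first that $\alpha(p)<u$. Then (22) would give $|t|\le\|M\|<\omega L$, contrary to condition 4. So $w_{xy}=0$.

Suppose next that $\alpha(p)>u$. When (22) holds, let $\phi_1,\phi_2$ be the restrictions to $S$ of two orthonormal eigenvectors, with energies $E_1,E_2$ in the interval. Their orthonormality reads $\phi_i^{\mathsf T}Q(E_i,E_j)\phi_j=\delta_{ij}$. By (21), the matrix $\Phi=(\phi_1,\phi_2)$ satisfies $\Phi^{\mathsf T}Q\Phi=1+O(\kappa)$. Since $\Pi_{SS}=\Phi\Phi^{\mathsf T}$, condition 2 and $Q\ge1$ give

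$$\det\Pi_{SS}=\frac{1+O(\kappa)}{Q_{11}Q_{22}}.\tag{23}$$

It remains to find the probability of (22). That condition implies $|M_{ii}|\le(1+2\kappa)\omega Q_{ii}/2$ for $i=1,2$. Conversely, suppose that $|M_{ii}|\le(1-5\kappa)\omega Q_{ii}/2$ for $i=1,2$. Conditions 2 and 4 then give

$$\pm M\le(1-3\kappa)\tfrac\omega2\operatorname{diag}(Q_{11},Q_{22})\le(1-2\kappa)\tfrac\omega2Q,$$

which implies (22). The allowed set of $(\varepsilon_x,\varepsilon_y)$ thus lies between two rectangles centered at $(\Sigma_{11},\Sigma_{22})$. Both have area $[1+O(\kappa)]\omega^2Q_{11}Q_{22}$, and by condition 3 the joint density is constant on them. The factor $Q_{11}Q_{22}$ cancels against (23):

$$w_{xy}=[1+O(\kappa)]\,\omega^2\rho(\Sigma_{11})\rho(\Sigma_{22}).$$

By Lemma 3(c), $\mathbb E[\rho(\Sigma_{11})\rho(\Sigma_{22})]\to n^2$. Letting $\kappa\to0$ proves (20). ∎

The same law governs the spacings collected from a fixed energy window.

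**Corollary.** *Suppose that (2) holds at every energy of a bounded interval $J$, as it does for $W\ge54$. Let $\mathcal C_L(\omega)$ be the mean number of levels in $J$ whose distance to the next level is at most $\omega$. For $u>0$ and $\omega=e^{-uL}$,*

$$\frac{\mathcal C_L(\omega)}{L^4\omega}\to\int_Jn(E)^2\,[1-F_E(u)]\,dE.$$

*Proof.* A spacing of length $\ell$ lies in $[E-\omega/2,E+\omega/2]$ for a set of $E$ of measure $(\omega-\ell)_+$. Hence

$$\int_0^\omega\mathcal C_L(\omega')\,d\omega'=\int_JK_L\,dE+O(L^4\omega^3),$$

where the error comes from the ends of $J$ and is bounded by (17). The limit of the right side, divided by $L^4\omega^2$, follows from (16), (17) and dominated convergence. The same limit holds with $(1\pm\eta)\omega$ in place of $\omega$. Since $\mathcal C_L$ is nondecreasing, taking differences and letting $\eta\to0$ proves the assertion. ∎

The curve $F$ is continuous and has three parts. Let $\mathcal B=\{\alpha\le1\}$, and put

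$$u_1=\tfrac12\alpha(1,0),\qquad u_2=\tfrac12\alpha(1,1).$$

For $u\le u_1$ the region $u\mathcal B$ fits inside the unit square, and $F(u)=\operatorname{area}(\mathcal B)\,u^2$ exactly. For $u_1<u<u_2$ it protrudes in four disjoint caps, and

$$F(u)/u^2=\operatorname{area}(\mathcal B)-4\operatorname{area}\big(\mathcal B\cap\{p_1>1/(2u)\}\big).\tag{24}$$

For $u\ge u_2$, and only then, $F(u)=1$. In this last range $I(s)$ is negligible compared with its Poisson value, as it is for the Wigner surmise.

We now ask whether the curves of different disorders can be superposed by rescaling the system size. Such a rescaling cannot change the ratio

$$R(W)=u_2/u_1=\alpha(1,1)/\alpha(1,0).$$

**Theorem 2.** *(a) The function $F$ determines the norm $\alpha$.*

*(b) Let $W,W'$ satisfy the hypotheses of Theorem 1, and suppose that their norms are not proportional. Then, for every choice of sizes $L,L'\to\infty$,*

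$$\liminf\ \sup_{0<s\le1}|\gamma(L,W,s)-\gamma(L',W',s)|>0.\tag{25}$$

*(c) At the band center $E=0$, $\alpha(1,0)=\ln(W/2)-1+o(1)$ as $W\to\infty$. There are absolute constants $c,C,W_0>0$ such that*

$$2-\frac C{\ln W}\le R(W)\le2-\frac c{\ln W}\qquad(W\ge W_0).\tag{26}$$

*In particular, (25) holds at $E=0$ whenever $W\ge W_0$ and $W'\ge W^{2C/c}$.*

*Proof.* (a) The values $u_1,u_2$ are the points where $F$ stops being quadratic and where it reaches 1. Differentiating (24) gives the width of $\mathcal B$ along each line $p_1=h$ with $1/\alpha(1,1)<h<1/\alpha(1,0)$. For $0\le h\le1/\alpha(1,1)$, the whole segment $p_1=h$, $|p_2|\le h$ lies in $\mathcal B$. This fixes $\mathcal B$ in the sector $|p_2|\le p_1$, and by symmetry everywhere.

(b) Suppose that the supremum tends to zero along a subsequence. After exchanging $W$ and $W'$ if necessary, we may assume $L/L'\to\lambda<\infty$. Theorem 1 with $s=e^{-uL}$ gives $F_W(u)=F_{W'}(\lambda u)$ for all $u>0$. The value $\lambda=0$ is impossible, because $F_W$ reaches 1. For $\lambda>0$, part (a) gives $\alpha_W=\alpha_{W'}/\lambda$, a contradiction.

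(c) We begin with lower bounds. For $\theta=1/2$ we have $3\zeta=(72/W)^{1/2}$. So for $W>72$, (3), (9) and Jensen's inequality give

$$\alpha(x)\ge|x|\ln(W/72).\tag{27}$$

Along the axis we need more precision. Bound the sum over self-avoiding walks by the sum over all walks, and give each step to the right or left an extra weight $q$ or $1/q$. This yields

$$\mathbb E|G(0,(m,0))|^\theta\le q^{-m}\sum_{k\ge0}\zeta^{k+1}(q+q^{-1}+2)^k.$$

With $q=(1-4\zeta)/\zeta$ the series converges for $\zeta<2/9$. Hence

$$\alpha(1,0)\ge\ln\frac W2+\frac{\ln(1-\theta)}\theta+\frac{\ln(1-4\zeta)}\theta.$$

Choosing $\theta=(\ln W)^{-1/2}$, for which $\zeta/\theta\to0$, we obtain

$$\alpha(1,0)\ge\ln(W/2)-1-o(1).\tag{28}$$

For the upper bounds, fix $x\ne0$ with nonnegative coordinates and write $\varepsilon_w=WU_w/2$. We claim that, as $W\to\infty$,

$$(-1)^{|x|}(W/2)^{|x|+1}G(0,x)\to Z_x=\sum_{\pi}\prod_{w\in\pi}U_w^{-1}\quad\text{in probability.}$$

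The sum runs over shortest paths from $0$ to $x$, as in the directed-path model of Ref. [17]. Indeed, by (1) and (5) each factor in (3), multiplied by $W/2$, tends to $1/U_w$. The longer paths have total rescaled $\frac12$-moment $O(W^{-1/2})$. Both estimates are uniform in the volume.

By (7) and (8), the positive part of $X(0,x)-(|x|+1)\ln(W/2)$ is bounded in $L^2$, uniformly in $W$. We may therefore use Fatou's lemma in (9), which gives

$$\alpha(x)\le|x|\ln(W/2)+\ln(4e)-\mathbb E\ln|Z_x|+o(1).\tag{29}$$

The variables $-\ln|U_w|$ are independent exponentials of mean one. For $x=(m,0)$ there is a single path, so $\mathbb E\ln|Z_x|=m+1$. Divide (29) by $m$, let $W\to\infty$, and then let $m\to\infty$. Together with (28), this proves the formula for $\alpha(1,0)$.

For $x=(m,m)$, let $Z_1$ and $Z_2$ be the terms of $Z_x$ from the paths through the corners $(m,0)$ and $(0,m)$. Only one shortest path visits $(m,0)$. Hence $Z_x/Z_1=1+kU_{(m,0)}$, with $k$ independent of $U_{(m,0)}$. For every $k$ and every $\delta>0$ we have $\mathbb P(|1+kU|<\delta)\le2\delta$. The same argument applies to $Z_2$. It follows that

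$$\mathbb P\big(|Z_x|<\delta\max(|Z_1|,|Z_2|)\big)\le4\delta,$$

and therefore

$$\mathbb E\ln|Z_x|\ge\mathbb E\max(\ln|Z_1|,\ln|Z_2|)-\ln(4e)=2m+1+D_m-\ln(4e),$$

where $D_m=\frac12\mathbb E\big|\ln|Z_1/Z_2|\big|$. The two paths share only their endpoints. So $\ln|Z_1/Z_2|$ is a difference of two independent sums of $2m-1$ exponentials, and $D_m\to\infty$ by the central limit theorem.

Fix $m$ with $D_m\ge2\ln(4e)$. Then (29) gives

$$\alpha(1,1)\le2[\ln(W/2)-1]-1/m+o(1).$$

Comparing with (28), we find $2\alpha(1,0)-\alpha(1,1)\ge1/(2m)$ for large $W$. This is the upper bound in (26). The lower bound follows from (27) and the formula for $\alpha(1,0)$.

Finally, (26) gives $R(W')>R(W)$ when $W'\ge W^{2C/c}$, so the two norms are not proportional. ∎

The mechanism is visible in the proof. Along an axis there is only one shortest path. Along the diagonal there are many, and the most favorable ones increase the tunneling amplitude. This gain is of order one per step, whereas the decay rate itself grows like $\ln W$, so the shape of $\mathcal B$ keeps changing with disorder. By (27) and the triangle inequality, $\alpha(p)/\ln W\to|p|$. Hence, at $E=0$,

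$$\lim_{W\to\infty}F_W(v\ln W)=\begin{cases}2v^2,&0\le v\le\frac12,\\ 1-2(1-v)^2,&\frac12\le v\le1,\\ 1,&v\ge1.\end{cases}$$

By (26), no rescaling of $F_W$ at a large finite $W$ coincides with this limiting curve.

In conclusion, we have derived the limiting crossover function for the level spacings of a 2D Anderson insulator, and shown that it determines the localization length in every direction. Its shape depends on the disorder, so the spacing distribution is not a function of $s$ and a single ratio $L/\xi(W)$, even asymptotically. The localization hypothesis is proved for $W\ge54$. In the range $4\le W\le12$ of Ref. [2], Theorem 1 is conditional on (2) and $n>0$ [18]. Theorem 2 concerns the full distribution at strong disorder. It does not exclude an approximate collapse at the single cutoff $s=1.25$, or a one-parameter law in the limit $W\to0$. We have also not determined the rate at which $1-\gamma$ vanishes for $u>u_2$.
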